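\documentclass[10pt]{amsart}

\usepackage{amssymb,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage{xpatch}
\xpatchcmd{\paragraph}{\normalfont}{{\normalfont\bfseries}}{}{}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Y}{\mathcal{Y}}

\begin{document}

\title[Scalar product for the open XXZ chain by recursion]
{Scalar product for the open XXZ spin chain from a recursion for modified Bethe vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the determinant formula of Belliard, Pimenta and Slavnov for the scalar
product of on-shell and off-shell Bethe vectors of the XXZ spin-$\frac12$ chain with general
integrable boundaries. The action of the transfer matrix on a string of modified creation operators
is a recursion in the length of the string, and Lagrange interpolation turns it into the row
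expansion of a determinant. Each off-shell Bethe vector is therefore a determinant of commuting
operators applied to one fixed vector. The scalar product, with its normalization, follows on
replacing the transfer matrix by its eigenvalue.
\end{abstract}

\maketitle

\paragraph{Introduction.}
The XXZ spin-$\frac12$ chain with arbitrary fields at both ends is defined on $(\CC^2)^{\otimes N}$ by
\begin{equation}\label{Ham}
\mathsf H=\sum_{k=1}^{N-1}\Big(\sigma^x_k\sigma^x_{k+1}+\sigma^y_k\sigma^y_{k+1}
+\frac{q+q^{-1}}{2}\,\sigma^3_k\sigma^3_{k+1}\Big)
+\epsilon\sigma^3_1+\kappa^-\sigma^-_1+\kappa^+\sigma^+_1
+\nu\sigma^3_N+\tau^-\sigma^-_N+\tau^+\sigma^+_N .
\end{equation}
We take $q$ and the six boundary couplings generic. Belliard, Pimenta and Slavnov \cite{BPS} expressed the
scalar product of an on-shell and an off-shell Bethe vector of this model as a determinant, formula
\eqref{scalar} below. Our purpose is to prove that formula by a short induction.

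The model is integrable by Sklyanin's construction \cite{Skl}. Its boundary fields do not conserve the total
spin, so the algebraic Bethe ansatz in its usual form works only for constrained couplings \cite{CLSW}. For generic
couplings the Baxter equation has an inhomogeneous term \cite{CYSW}, and the eigenvectors are given by the
modified algebraic Bethe ansatz \cite{BC,BP,ABGP}.

Determinant formulas for such scalar products go back to Slavnov \cite{Sla}. Diagonal boundaries are treated in
\cite{KKMNST}, and the isotropic case of \eqref{scalar} was conjectured in \cite{BPxxx}. Separation of variables
yields other determinant representations for the open chain \cite{KMNT}. The proof in \cite{BPS} follows the
method of \cite{BS}. It derives a homogeneous linear system for $N+1$ scalar products and solves it under a
hypothesis on its rank. The remaining unknown factor is then found by matching two asymptotic computations. One
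needs a second transformation of the determinant and the value of an auxiliary $N\times N$ determinant. The
other uses the representation theory of the $q$-Onsager algebra.

Here there is no linear system to solve, no rank to control and no limit to take. We start from relation
\eqref{rec}, which Avan, Belliard, Grosjean and Pimenta \cite{ABGP} obtained for any number of creation
operators by the standard commutation argument. This adds nothing to the prerequisites of \cite{BPS}: the
off-shell equation \eqref{off}, from which that paper starts, is itself deduced in \cite{ABGP} from \eqref{rec}.
We read \eqref{rec} as a recursion and solve it. The solution is the vector identity \eqref{opdet}, which
involves no Bethe equations and contains \eqref{scalar} as a matrix element.

To our knowledge \eqref{opdet} is new, but it has several relatives. Liashyk \cite{Lia} derived Slavnov's
formula for $U(1)$-invariant models by an induction based on the action of the transfer matrix. The
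interpolation identity that we use also serves in \cite{BS,BPS}, where it simplifies the linear system.
Generating states from one vector by transfer matrices is the idea behind the bases of Maillet and Niccoli
\cite{MN}. Determinants built from the Baxter operator are familiar in functional separation of variables
\cite{CGL}, which has recently been applied to \eqref{Ham} in \cite{BBR}.

\medskip
\paragraph{R-matrix and K-matrices.}
We keep the conventions of \cite{BPS}. With $b(u)=(u-u^{-1})/(q-q^{-1})$, let
\[
R(u)=\begin{pmatrix} b(qu)&0&0&0\\ 0&b(u)&1&0\\ 0&1&b(u)&0\\ 0&0&0&b(qu)\end{pmatrix},
\qquad
\begin{aligned}
K^-(u)&=\begin{pmatrix}\nu_-u+\nu_+u^{-1}&\tau^2(u^2-u^{-2})\\
\tilde\tau^2(u^2-u^{-2})&\nu_-u^{-1}+\nu_+u\end{pmatrix},\\
K^+(u)&=\begin{pmatrix}\epsilon_+qu+\epsilon_-q^{-1}u^{-1}&\tilde\kappa^2(q^2u^2-q^{-2}u^{-2})\\
\kappa^2(q^2u^2-q^{-2}u^{-2})&\epsilon_-qu+\epsilon_+q^{-1}u^{-1}\end{pmatrix},
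\end{aligned}
\]
where the diagonal parameters are written as
\[
\nu_-=\ii\tau\tilde\tau\Big(\frac{\mu}{\tilde\mu}+\frac{\tilde\mu}{\mu}\Big),\quad
\nu_+=\ii\tau\tilde\tau\Big(\mu\tilde\mu+\frac1{\mu\tilde\mu}\Big),\quad
\epsilon_-=\ii\kappa\tilde\kappa\Big(\frac{\xi}{\tilde\xi}+\frac{\tilde\xi}{\xi}\Big),\quad
\epsilon_+=\ii\kappa\tilde\kappa\Big(\xi\tilde\xi+\frac1{\xi\tilde\xi}\Big).
\]
For arbitrary nonzero inhomogeneities $x_1,\dots,x_N$, the double-row monodromy matrix and the transfer matrix are
\begin{equation}\label{K}
K_a(u)=R_{a1}(u/x_1)\cdots R_{aN}(u/x_N)\,K^-_a(u)\,R_{aN}(ux_N)\cdots R_{a1}(ux_1),
\qquad t(u)=\operatorname{Tr}_a\big(K^+_a(u)K_a(u)\big).
\end{equation}
The entries of $K_a(u)$ in the auxiliary space $a$ are denoted by $K_{ij}(u)$. One has $[t(u),t(v)]=0$, and the
Hamiltonian \eqref{Ham} comes from the logarithmic derivative of $t(u)$ at $u=1$ when all $x_j=1$ \cite{Skl}.

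We shall use the functions
\[
U(u)=\frac{qu^2+q^{-1}u^{-2}}{(q-q^{-1})^2},\qquad Q(u,v)=U(u)-U(v),\qquad
F(u)=\frac{q^2u^2-q^{-2}u^{-2}}{(q-q^{-1})\,u},\qquad \partial U(u)=\frac{dU}{du}.
\]
A bar denotes an ordered set of variables, and $\bar u_j$ is $\bar u$ without $u_j$. When $Q$, $F$ or
$\partial U$ has a set as an argument, the product over that set is meant. Finally,
$\Delta(\bar u)=\prod_{i<j}Q(u_i,u_j)$ and $\Delta'(\bar u)=\prod_{i>j}Q(u_i,u_j)$.

\medskip
\paragraph{Modified Bethe vectors.}
Both modified operators of \cite{ABGP,BPS} are special values of
\[
W(u,s)=K_{12}(u)+s\big(uK_{11}(u)-u^{-1}K_{22}(u)\big)-s^2K_{21}(u).
\]
Namely,
\[
\mathscr B(u,m)=\frac{qu}{\gamma_{m+1}}\,W(u,\beta q^m),\qquad
\mathscr C(u,m)=-\frac{qu}{\gamma_{m-1}}\,W(u,\alpha q^{-m}),
\]
with
\[
\gamma_m=\alpha q^{-m}-\beta q^m,\qquad
\alpha=-\ii\frac{\tilde\kappa\xi}{\kappa\tilde\xi}\,q^{1+2N},\qquad
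\beta=-\ii\frac{\tilde\kappa\tilde\xi}{\kappa\xi}\,q^{1-2N}.
\]
The Bethe vectors and their duals are
\begin{align*}
|\Psi(\bar u)\rangle&=\mathscr B(u_1,2N-2)\mathscr B(u_2,2N-4)\cdots\mathscr B(u_N,0)|N\rangle,
&|N\rangle&=\bigotimes_{j=1}^N\begin{pmatrix}\ii q^{N-j}\frac{\mu\tau}{\tilde\mu\tilde\tau x_j}\\1\end{pmatrix},\\
\langle\Psi(\bar v)|&=\langle N|\mathscr C(v_1,2)\mathscr C(v_2,4)\cdots\mathscr C(v_N,2N),
&\langle N|&=\bigotimes_{j=1}^N\begin{pmatrix}\ii q^{N-j}\frac{\mu\tilde\tau x_j}{\tilde\mu\tau}&1\end{pmatrix}.
\end{align*}
For the induction we need strings of every length $n\ge0$, in a normalization that does not depend on $n$. Put
\begin{equation}\label{Phi}
|\Phi(u_1,\dots,u_n)\rangle=\BB_1(u_1)\cdots\BB_n(u_n)|N\rangle,\qquad
\BB_k(u)=(q^2u^2-q^{-2}u^{-2})\,W(u,\beta q^{2N-2k}).
\end{equation}
The empty string is $|N\rangle$. For $n=N$ the definitions give
\begin{equation}\label{PsiPhi}
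F(\bar u)|\Psi(\bar u)\rangle=\prod_{k=0}^{N-1}\frac{q}{(q-q^{-1})\gamma_{2k+1}}\;|\Phi(\bar u)\rangle .
\end{equation}

\medskip
\paragraph{Off-shell equations of the transfer matrix.}
Let $V(u)=\prod_{j=1}^Nb(qu/x_j)b(qux_j)$ and
\begin{align*}
\phi(u)&=-\kappa\tilde\kappa\tau\tilde\tau\,
(\tilde\xi u+\tilde\xi^{-1}u^{-1})(\xi^{-1}u+\xi u^{-1})(\mu u+\mu^{-1}u^{-1})(\tilde\mu^{-1}u+\tilde\mu u^{-1})
\frac{b(q^2u^2)}{b(qu^2)}\,V(u),\\
H(u)&=\Big(\kappa^2\tau^2+\tilde\kappa^2\tilde\tau^2+\kappa\tilde\kappa\tau\tilde\tau
\Big(\frac{\xi\tilde\mu}{\tilde\xi\mu}q^{N+1}+\frac{\tilde\xi\mu}{\xi\tilde\mu}q^{-N-1}\Big)\Big)
(u^2-u^{-2})(q^2u^2-q^{-2}u^{-2})V(u)V(q^{-1}u^{-1}).
\end{align*}
For a set $\bar w$ of any size, and for a set $\bar v$ of size $N$, define
\begin{gather}
\Y_0(u|\bar w)=\phi(u)\,Q(q^{-1}u,\bar w)+\phi(q^{-1}u^{-1})\,Q(qu,\bar w),\label{Y0}\\
\Y(u|\bar v)=\Y_0(u|\bar v)+H(u),\qquad \Lambda(u|\bar v)=\frac{\Y(u|\bar v)}{Q(u,\bar v)} .\label{Lam}
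\end{gather}
We quote three facts from \cite{ABGP}. Each is an identity between rational functions, so it holds for all
nonzero $x_j$.

\smallskip
(a) \cite[Section 3]{ABGP}. One has $\BB_k(u)\BB_{k+1}(v)=\BB_k(v)\BB_{k+1}(u)$. Hence $|\Phi(\bar u)\rangle$ is
symmetric in $\bar u$.

\smallskip
(b) \cite[Eq.~(4.3)]{ABGP}. Let $0\le n\le N$ and $\bar u=\{u_1,\dots,u_{n+1}\}$. For each $j$,
\begin{equation}\label{rec}
t(u_j)|\Phi(\bar u_j)\rangle=\sum_{k=1}^{n+1}\frac{\Y_0(u_k|\bar u_j)}{Q(u_k,\bar u_k)}\,|\Phi(\bar u_k)\rangle
+c_n|\Phi(\bar u)\rangle ,
\end{equation}
where
\begin{equation}\label{cn}
c_n=\kappa^2\,\frac{1+r\,q^{1-N+2n}}{1+\tilde r\,q^{-1-N-2n}},\qquad
r=\frac{\tilde\kappa\tilde\tau\tilde\mu\xi}{\kappa\tau\mu\tilde\xi},\qquad
\tilde r=\frac{\tilde\kappa\tilde\tau\tilde\mu\tilde\xi}{\kappa\tau\mu\xi}.
\end{equation}
The term $k=j$ is the usual wanted term, and the terms $k\ne j$ are the unwanted ones. The last term appears
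because $|N\rangle$ is a highest weight vector in the gauge adapted to $K^-$, and not in the gauge adapted to
$K^+$. For generic couplings all $c_n$ and $\gamma_m$ are finite and nonzero.

\smallskip
(c) \cite[Section 4, main result]{ABGP}. For $n=N$, Proposition 4.1 of \cite{ABGP} evaluates the last term of
\eqref{rec}, and the relation becomes
\begin{equation}\label{off}
t(u_j)|\Phi(\bar u_j)\rangle=\sum_{k=1}^{N+1}\frac{\Y(u_k|\bar u_j)}{Q(u_k,\bar u_k)}\,|\Phi(\bar u_k)\rangle .
\end{equation}

\smallskip
To compare \eqref{rec} with its printed form, set $m_0=0$ and $M=n$ in \cite{ABGP}. The highest weight vector
there is $|N\rangle$, and the gauge parameters are
$\alpha_{dr}=\ii q^N\frac{\tau\mu}{\tilde\tau\tilde\mu}$, $\alpha_{dl}=\alpha q^{2n-2N}$ and
$\beta_{dl}=\beta q^{2N-2n}$. Thus
\[
F(u)\,\mathscr B_{dl}(u,2n-2k)=\frac{q}{(q-q^{-1})\gamma^{dl}_{2n-2k+1}}\,\BB_k(u),\qquad k=1,\dots,n+1 .
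\]
Multiply the printed equation by $F(\bar u_j)$ and divide it by the first $n$ of these constants. The result is
\eqref{rec}, with last coefficient
$q\hat\eta_0/\gamma^{dl}_{-1}=\kappa^2(\alpha_{dr}-\alpha_{dl})/(\alpha_{dr}-q^{-2}\beta_{dl})=c_n$.

A set $\bar v=\{v_1,\dots,v_N\}$ is \emph{on-shell} if $\Y(v_i|\bar v)=0$ for all $i$. As usual, the $U(v_i)$ are
taken distinct and $F(v_i)\,\partial U(v_i)\neq0$. These conditions are implicit in \cite{BPS}, whose formulas
divide by these quantities. Taking $\bar u=\{\bar v,u\}$ and $j=N+1$ in \eqref{off} gives
$t(u)|\Psi(\bar v)\rangle=\Lambda(u|\bar v)|\Psi(\bar v)\rangle$. We use (c) only through the dual statement
\begin{equation}\label{left}
\langle\Psi(\bar v)|\,t(u)=\Lambda(u|\bar v)\,\langle\Psi(\bar v)| ,
\end{equation}
which follows by transposition. Indeed, let a star denote the substitution $\kappa\leftrightarrow\tilde\kappa$,
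$\tau\leftrightarrow\tilde\tau$, $x_j\to x_j^{-1}$, which preserves $\phi$ and $H$. Since $R$ is a symmetric
matrix, \eqref{K} gives $K_{ij}(u)^{\mathsf T}=K^*_{ji}(u)$. Hence $t(u)^{\mathsf T}=t^*(u)$ and
$W(u,s)^{\mathsf T}=-s^2W^*(u,-1/s)$. As $-q^m/\alpha=\beta^*q^{m-2}$, the operator $\mathscr C(v,m)^{\mathsf T}$ is
a multiple of $\mathscr B^*(v,m-2)$. Moreover $\langle N|^{\mathsf T}=|N\rangle^*$. So
$\langle\Psi(\bar v)|^{\mathsf T}$ is a multiple of $|\Psi(v_N,\dots,v_1)\rangle^*$, on which $t^*(u)$ acts by
$\Lambda(u|\bar v)$.

\medskip
\paragraph{Solution of the recursion.}
Introduce the mutually commuting operators
\begin{equation}\label{M}
\mathscr M_n(u)=U(u)^n\,t(u)-y_n(u),\qquad
y_n(u)=\phi(u)\,U(q^{-1}u)^n+\phi(q^{-1}u^{-1})\,U(qu)^n .
\end{equation}
Fix $n<N$ and a generic set $\bar u=\{u_1,\dots,u_{n+1}\}$, and put $\omega_j=U(u_j)^n/Q(u_j,\bar u_j)$. Lagrange
interpolation of the monomial $U^n$ at the $n+1$ points $U(u_j)$ reads
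\[
\sum_{j=1}^{n+1}\omega_j\,Q(w,\bar u_j)=U(w)^n .
\]
Comparing the coefficients of $U(w)^n$, and then substituting $w=q^{\mp1}u$, we get
\begin{equation}\label{sums}
\sum_{j=1}^{n+1}\omega_j=1,\qquad\qquad \sum_{j=1}^{n+1}\omega_j\,\Y_0(u|\bar u_j)=y_n(u).
\end{equation}
Now multiply \eqref{rec} by $\omega_j$ and sum over $j$. By \eqref{sums}, the last term stays
$c_n|\Phi(\bar u)\rangle$, and $\Y_0(u_k|\bar u_j)$ is replaced by $y_n(u_k)$. Therefore
\begin{equation}\label{rec2}
c_n|\Phi(\bar u)\rangle=\sum_{j=1}^{n+1}\frac{\mathscr M_n(u_j)}{Q(u_j,\bar u_j)}\,|\Phi(\bar u_j)\rangle .
\end{equation}
Since $\Delta'(\bar u)=(-1)^{n+1+j}Q(u_j,\bar u_j)\Delta'(\bar u_j)$, this is the same as
\[
c_n\,\Delta'(\bar u)|\Phi(\bar u)\rangle
=\sum_{j=1}^{n+1}(-1)^{n+1+j}\,\mathscr M_n(u_j)\;\Delta'(\bar u_j)|\Phi(\bar u_j)\rangle ,
\]
which is the expansion of a determinant along its last row. Starting from the empty string, induction gives
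\begin{equation}\label{Phidet}
c_0c_1\cdots c_{n-1}\,\Delta'(u_1,\dots,u_n)\,|\Phi(u_1,\dots,u_n)\rangle
=\det_{1\le k,j\le n}\big(\mathscr M_{k-1}(u_j)\big)\,|N\rangle ,\qquad n\le N.
\end{equation}
For $n=N$, together with \eqref{PsiPhi}, we obtain for every off-shell Bethe vector
\begin{equation}\label{opdet}
|\Psi(\bar u)\rangle=\eta\,\frac{\det_N\big(\mathscr M_{k-1}(u_j)\big)}{F(\bar u)\Delta'(\bar u)}\,|N\rangle ,
\qquad \eta=\prod_{k=0}^{N-1}\frac{q}{(q-q^{-1})\,\gamma_{2k+1}\,c_k}.
\end{equation}
Insert \eqref{cn} and
$\gamma_{2k+1}=-\ii\frac{\tilde\kappa\xi}{\kappa\tilde\xi}q^{2N-2k}\big(1-\frac{\tilde\xi^2}{\xi^2}q^{2-4N+4k}\big)$,
and use $\prod_{k=0}^{N-1}q^{1-2N+2k}=q^{-N^2}$. With $(a;p)_N=\prod_{k=0}^{N-1}(1-ap^k)$, the constant is
\begin{equation}\label{eta}
\eta=\left(\frac{\ii\tilde\xi}{q^N(q-q^{-1})\kappa\tilde\kappa\xi}\right)^{N}
\frac{\Big(-\frac{\tilde\kappa\tilde\tau\tilde\mu\tilde\xi}{\kappa\tau\mu\xi}\,q^{1-3N};q^2\Big)_N}
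{\Big(\frac{\tilde\xi^2}{\xi^2}\,q^{2-4N};q^4\Big)_N
\Big(-\frac{\tilde\kappa\tilde\tau\tilde\mu\xi}{\kappa\tau\mu\tilde\xi}\,q^{1-N};q^2\Big)_N}\,.
\end{equation}

\medskip
\paragraph{Determinant formula.}
Let $\bar v$ be on-shell. By \eqref{left}, the operator $\mathscr M_k(u)$ acts on $\langle\Psi(\bar v)|$ as the
number $m_k(u)=U(u)^k\Lambda(u|\bar v)-y_k(u)$. So \eqref{opdet} gives at once
\begin{equation}\label{scalar0}
\langle\Psi(\bar v)|\Psi(\bar u)\rangle=\eta\,\langle\Psi(\bar v)|N\rangle\,
\frac{\det_N\big(m_{k-1}(u_j)\big)}{F(\bar u)\Delta'(\bar u)} .
\end{equation}
The Jacobian of the eigenvalue is the same determinant in another basis of polynomials. To see this, write
$Q(w,\bar v_i)=\sum_{k=1}^NC_{ik}\,U(w)^{k-1}$. At $w=v_j$ this says that $C$ times the Vandermonde matrix
$\big(U(v_j)^{k-1}\big)$ is the diagonal matrix with entries $Q(v_i,\bar v_i)$. Hence
$\det C\cdot\Delta'(\bar v)=\Delta(\bar v)\Delta'(\bar v)$, that is, $\det C=\Delta(\bar v)$. Next,
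$\partial_{v_i}Q(w,\bar v)=-\partial U(v_i)\,Q(w,\bar v_i)$, and $H$ does not depend on $\bar v$. Differentiating
\eqref{Lam}, with the $v_i$ treated as independent variables, we find
\[
Q(u,\bar v)\,\partial_{v_i}\Lambda(u|\bar v)
=\partial U(v_i)\Big(\Lambda(u|\bar v)\,Q(u,\bar v_i)-\Y_0(u|\bar v_i)\Big)
=\partial U(v_i)\sum_{k=1}^NC_{ik}\,m_{k-1}(u).
\]
Consequently
\[
\det_N\big(Q(u_j,\bar v)\,\partial_{v_i}\Lambda(u_j|\bar v)\big)
=\partial U(\bar v)\,\Delta(\bar v)\,\det_N\big(m_{k-1}(u_j)\big).
\]
Substitute this in \eqref{scalar0} and use $\Delta(\bar v)\Delta'(\bar u)=\Delta'(\bar v)\Delta(\bar u)$. We have
proved the main result of \cite{BPS}: \emph{for generic $q$ and boundary parameters, every on-shell set $\bar v$
and arbitrary $\bar u=\{u_1,\dots,u_N\}$,}
\begin{equation}\label{scalar}
\langle\Psi(\bar v)|\Psi(\bar u)\rangle=\eta\,\langle\Psi(\bar v)|N\rangle\,
\frac{\det_N\big(Q(u_j,\bar v)\,\partial_{v_i}\Lambda(u_j|\bar v)\big)}
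{\partial U(\bar v)\,\Delta'(\bar v)\,F(\bar u)\,\Delta(\bar u)} ,
\end{equation}
\emph{with $\eta$ given by \eqref{eta}.} This is an identity of rational functions of $\bar u$. The left side is a
Laurent polynomial, so the apparent poles of the right side at nonzero $u_j$ are removable.

\medskip
\paragraph{Conclusion.}
The determinant in \eqref{scalar} is already present in the off-shell Bethe vector, before any scalar product is
taken. The on-shell vector serves only to replace $t(u)$ by a number. In particular, \eqref{scalar0} holds for any
left eigenvector of the transfer matrix, with its eigenvalue in place of $\Lambda$, whether or not Bethe roots are
known for it. The $q$-Pochhammer symbols in $\eta$ are the products of the coefficients $c_k$ of the recursion and
of the normalizations $\gamma_{2k+1}$. The isotropic formula conjectured in \cite{BPxxx} follows from
\eqref{scalar} by the limit carried out in \cite{BPS}. As in that paper, the overlap
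$\langle\Psi(\bar v)|N\rangle$ is left as a factor. It cancels in normalized matrix elements.

\end{document}
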